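\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\BQ}{\mathbb Q}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BC}{\mathbb C}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\CO}{\mathcal O}
\newcommand{\CL}{\mathcal L}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\ov}{\overline}

\theoremstyle{plain}
\newtheorem*{main}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Twisted Fermat curves over totally real fields, by descent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

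\section{Introduction}

Throughout, $F$ is a totally real number field and $p$ is a prime for which $L=F(\mu_p)$ is quadratic over $F$. In particular, $p$ is odd. We give a short algebraic proof of the following result.

\begin{main}
For infinitely many classes $[\delta]\in F^\times/F^{\times p}$, the affine curve
$$W_\delta:\quad X^p+Y^p=\delta$$
has no point with coordinates in $F$.
\end{main}

\begin{rem}
Diaconu and Tian \cite{DT} proved this under the additional hypothesis that $[F:\BQ]$ is odd. Their proof, the only earlier one known to us, combines the Gross--Zagier--Zhang formula and an Euler system with a nonvanishing theorem obtained from double Dirichlet series. The proof below needs none of these. Its tools are the Mordell--Weil theorem, the Chebotarev density theorem, class field theory and standard facts on abelian varieties over local fields.
\end{rem}

Following \cite{DT}, we pass to the smooth projective curve $C_\delta$ with affine equation
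$$V^p=U(\delta-U),$$
and look for twists whose Jacobian $J_\delta$ has rank zero. The curve has genus $(p-1)/2$ and one point $\infty$ at infinity. For $\delta\in\CO_F$, it has good reduction away from $p\delta$. Fix a primitive $p$-th root of unity $\zeta$. We also write $\zeta$ for the automorphism $(r,s)\mapsto(r,\zeta s)$ of $C_\delta$ and for the induced automorphism of $J_\delta$. Put $\lambda=\zeta-1$, and let $\Sel(\delta)$ be the $\lambda$-Selmer group of $J_\delta/L$, whose definition is recalled in \S2.2. The argument has two steps.

\begin{enumerate}
\item There is a square-free nonunit $\delta\in\CO_F$, prime to $p$, such that $\Sel(\delta)$ has even dimension and complex conjugation acts on it by $-1$ (Theorem \ref{first}).

\quad The $\lambda$-descent on these Jacobians goes back to Faddeev \cite{Fa}. Adjusting a Selmer group by twisting at primes with prescribed Frobenius is the method of Mazur and Rubin \cite{MR}; see \cite{Ch} and \cite{Yu} for superelliptic curves.

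\item For any such $\delta$, the group $J_{\delta q}(L)$ is finite for suitable generators $q$ of infinitely many prime ideals of $\CO_F$ (Theorem \ref{second}).

\quad This is a second descent, of the kind carried out by Cassels \cite{Ca} for $p=3$ and by McCallum \cite{Mc} for Fermat quotients. We adapt Smith's treatment of governing fields for quadratic twists \cite[\S\S2--3]{Sm}, which builds on R\'edei reciprocity. Both the cocycle of \S3.4 and the commutators of \S3.3 have counterparts there. Morgan \cite{Mo} prescribes Cassels--Tate pairings of quadratic twists in a similar way, and Koymans and Smith \cite{KS} study the pairing statistically for $p=3$ and $F=\BQ$. What makes the method work here is that, once (1) holds, a single prime inert in $L/F$ can change the pairing by any alternating form.
\end{enumerate}

\subsection{Deduction of the Main Theorem from (1) and (2)}
Write $G_K$ for the absolute Galois group of a field $K$. For $K\supset L$ and $\alpha\in K^\times$, define $\chi_\alpha:G_K\to\Fp$ by $g\sqrt[p]{\alpha}=\zeta^{\chi_\alpha(g)}\sqrt[p]{\alpha}$. For $\eta\in F^\times$, the map $(r,s)\mapsto(r/\eta,\,s/(\sqrt[p]{\eta})^2)$ induces an isomorphism $\iota:J_\eta\to J_1$ over $\ov F$. It commutes with $\zeta$ and satisfies
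\begin{equation}\label{twist}
\iota(gP)=\zeta^{2\chi_\eta(g)}\,g\,\iota(P)\qquad(g\in G_L,\ P\in J_\eta(\ov F)).
\end{equation}
We shall use the following fact here and in \S2.2 (see \cite[Th.~C.1.4]{HS}).

\begin{itemize}
\item[(R)] If an abelian variety has good reduction at a place of residue characteristic $\ell$, then every torsion point that reduces to $0$ has $\ell$-power order.
\end{itemize}

Take $\delta$ and $q$ as in (1) and (2), and put $\eta=\delta q$. After discarding finitely many primes $(q)$, we may assume that $\eta$ is square-free, prime to $p$, and divisible by primes of two different residue characteristics. Different primes $(q)$ then give different classes $[\eta]$, so it suffices to show that $W_\eta(F)$ is empty.

Suppose that $(x,y)\in W_\eta(F)$. Since $\eta$ is not a $p$-th power, $(r,s)=(x^p,xy)$ is a point of $C_\eta(F)$ with $s\ne0$. By (2), the class $P=[(r,s)-\infty]$ is torsion. Moreover $\lambda P=[(r,\zeta s)-(r,s)]\neq0$, because the genus is positive.

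Let $v$ be a place of $L$ dividing $\eta$. As $\ord_v(\eta)=1$, an inertia group at $v$ contains an element $g$ with $2\chi_\eta(g)=-1$. By \eqref{twist},
$$\lambda\,\iota(P)=g\,\iota(P)-\iota(P).$$
Now $J_1$ has good reduction at $v$, and the right side reduces to $0$. By (R), the order of $\lambda P$ is a power of the residue characteristic of $v$. Since two characteristics occur, $\lambda P=0$, a contradiction. \qed

\begin{rem}
The primes $(q)$ are selected by a Frobenius condition in one finite extension of $F$, so the proof gives a set of them of positive density.
\end{rem}

\section{Selmer group methods}

The aim of this section is the precise form of (1). Regard $\ov F$ as a subfield of $\BC$, and let $\tau\in G_F$ be complex conjugation, so that $G_F=G_L\sqcup\tau G_L$. For $g\in G_L$ and a character $a$ of $G_L$, put $g^\tau=\tau g\tau$ and $a^\tau(g)=a(g^\tau)$.

\begin{thm}\label{first}
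There exists $\delta\in\CO_F$ such that
\begin{enumerate}
\item[(a)] $\delta\CO_F$ is a nonempty product of distinct primes not dividing $p$;
\item[(b)] $a^\tau=-a$ for every $a\in\Sel(\delta)$;
\item[(c)] $\dim_{\Fp}\Sel(\delta)$ is even.
\end{enumerate}
\end{thm}

{\em Notation.} From now on $\delta$ is a nonzero element of $\CO_F$, the letter $v$ denotes a finite place of $L$, and $K$ is either $L$ or some $L_v$. We write $H^i(K)=H^i(G_K,\Fp)$, so that $H^1(K)$ is the group of continuous characters $G_K\to\Fp$. An embedding $\ov F\to\ov{L}_v$ identifies $G_{L_v}$ with a decomposition group $G_v\subset G_L$. A character {\em vanishes at $v$} if it is zero on $G_v$. A prime of $F$ inert in $L$ is identified with the place above it.

\subsection{The Kummer map}
The divisor of $U-r$ on $C_\delta$ is $\sum_{i=0}^{p-1}(r,\zeta^is)-p\infty$. Hence $1+\zeta+\dots+\zeta^{p-1}=0$ on $J_\delta$, and the ring $\BZ[\zeta]$ acts on $J_\delta$ over $L$. Since $\lambda^{p-1}$ is a unit times $p$, and multiplication by $p$ has degree $p^{p-1}$, the isogeny $\lambda$ has degree $p$. Its kernel is therefore generated by the nonzero $F$-rational point $T=[(0,0)-\infty]$. We obtain the usual injective homomorphism
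$$\kappa:J_\delta(K)/\lambda J_\delta(K)\longrightarrow H^1(K),$$
defined by $gR-R=\kappa(P)(g)\,T$ for any $R$ with $\lambda R=P$.

Let $c_\delta=\kappa(T)\in H^1(L)$. Thus, if $\lambda T'=T$, then $gT'=T'+c_\delta(g)T$ for $g\in G_L$. We claim that
\begin{equation}\label{c}
c_\delta=c_1+2\chi_\delta,\qquad c_\delta^\tau=-c_\delta.
\end{equation}
The first identity follows by applying \eqref{twist} to $T'$, since $\zeta^nT'=T'+nT$. For the second, we have $\tau\lambda=-\zeta^{-1}\lambda\tau$ on $J_\delta(\ov F)$, and hence $\lambda(\tau T')=-T$. So $g\tau T'-\tau T'=-c_\delta(g)T$, and applying $\tau$ gives $c_\delta(g^\tau)=-c_\delta(g)$.

\subsection{The local conditions}
Put $\CL_v(\delta)=\kappa(J_\delta(L_v))\subset H^1(L_v)$, and
$$\Sel(\delta)=\{a\in H^1(L)\ :\ a|_{G_v}\in\CL_v(\delta)\text{ for all }v\}.$$
This group contains $\kappa(J_\delta(L))$, and in particular $c_\delta$. It is finite by (ii) below, since only finitely many characters in $H^1(L)$ are unramified outside a given finite set of places.

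\begin{lem}\label{local}
\begin{enumerate}
\item[(i)] If $a,b\in\CL_v(\delta)$, then $a\cup b=0$ in $H^2(L_v)$.
\item[(ii)] If $v\nmid p\delta$, then inertia at $v$ fixes every point $Q$ with $\lambda^2Q\in J_\delta(L_v)$, and $\CL_v(\delta)$ is the group of unramified characters.
\item[(iii)] If $v\nmid p$ and $\ord_v(\delta)=1$, then $c_\delta|_{G_v}$ is nonzero and spans $\CL_v(\delta)$.
\item[(iv)] If $q\in\CO_F$ lies in $L_v^{\times p}$, then there is an $L_v$-isomorphism $J_{\delta q}\to J_\delta$ respecting $\zeta$ and $T$. In particular, $\CL_v(\delta q)=\CL_v(\delta)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Over a local field, the Kummer images of an isogeny and of its dual are orthogonal for the cup product defined by the Weil pairing. This is part of Tate's local duality \cite[Ch.~I, \S\S3 and 6]{Mi}. As $\zeta$ preserves the canonical polarization of $J_\delta$, the dual of $\lambda$ is $\zeta^{-1}-1=-\zeta^{-1}\lambda$, which has the same kernel and the same Kummer image as $\lambda$. The Weil pairing is a perfect pairing on $\Fp T\times\Fp T$, hence a nonzero multiple of multiplication in $\Fp$. This proves (i).

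(ii), (iii) Let $v$ have residue characteristic $\ell\ne p$. The group $J_\delta(L_v)$ has a $\zeta$-stable pro-$\ell$ subgroup of finite index, on which $\lambda$ is bijective because it divides $p$. The kernel and cokernel of $\lambda$ on $J_\delta(L_v)$ therefore have the same order, so $\dim\CL_v(\delta)=1$.

In case (ii), if $g$ lies in the inertia group, then $gQ-Q$ has $p$-power order and reduces to $0$, so it is $0$ by (R). Thus $\CL_v(\delta)$ is contained in the line of unramified characters, and must equal it. In case (iii), $c_1$ is unramified by (ii), while $\chi_\delta$ is ramified. So $c_\delta|_{G_v}\ne0$ by \eqref{c}.

(iv) If $q=\beta^p$ with $\beta\in L_v$, use the map $(r,s)\mapsto(r/q,s/\beta^2)$.
\end{proof}

\subsection{The auxiliary primes}
Let $N\supset L$ be a finite Galois extension of $F$, and let $g\in G_L$. Say that a prime $\fq$ of $F$ has {\em type $(N,g)$} if it is unramified in $N$ and $\tau g|_N$ is one of its Frobenius elements. By Chebotarev's theorem, there are infinitely many primes of each type. Such a prime is inert in $L$, and as a place of $L$ it has the Frobenius element
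$$(\tau g)^2=g^\tau g\quad\text{in }\Gal(N/L).$$

\begin{lem}\label{primes}
\begin{enumerate}
\item[(i)] Every ideal class of $F$ contains infinitely many primes inert in $L$.
\item[(ii)] Let $z$ be a product of commutators in $G_L$, and let $S$ be a finite set of finite places of $L$. Then infinitely many primes of type $(N,z)$ have a generator $q$ which lies in $L_v^{\times p}$ for all $v\in S$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $H$ be the ray class field of $F$ modulo a nonzero ideal $\fm$, with no real place in the modulus. Then $\tau$ acts trivially on $H$. Hence $\tau G_L$ maps onto $\Gal(H/F)$, and every ray class contains infinitely many primes of type $(LH,g)$ for some $g$. This gives (i).

For (ii), choose $\fm$ so that every $q\equiv1\bmod\fm$ lies in $L_v^{\times p}$ for all $v\in S$. Since $\tau z$ is trivial on $H$, any prime of type $(NH,z)$ not dividing $\fm$ has a generator $q\equiv1\bmod\fm$.
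\end{proof}

\begin{lem}\label{add}
Suppose that $a^\tau=-a$ for all $a\in\Sel(\delta)$. Let $q\nmid p\delta$ generate a prime of $F$ inert in $L$, and assume that $q\in L_v^{\times p}$ for all $v\mid p\delta$. Then every element of $\Sel(\delta)$ vanishes at $q$, and
$$\Sel(\delta q)=\Sel(\delta)\oplus\Fp\,c_{\delta q}.$$
\end{lem}

\begin{proof}
Let $\sigma\in\tau G_L$ be a Frobenius element at $q$ over $F$, so that $\sigma^2$ is one over $L$. Any $a\in\Sel(\delta)$ is unramified at $q$, and
$$a(\sigma^2)=a(\sigma\sigma^2\sigma^{-1})=a^\tau(\sigma^2)=-a(\sigma^2).$$
So $a$ vanishes at $q$. By Lemma \ref{local}(ii) and (iv), the local conditions for $\delta$ and $\delta q$ agree at all other places. Hence $\Sel(\delta)$ is the kernel of the restriction map $\Sel(\delta q)\to\CL_q(\delta q)$. By Lemma \ref{local}(iii), the target is a line spanned by the image of $c_{\delta q}$.
\end{proof}

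\subsection{Proof of Theorem \ref{first}}
Let $E$ be the finite set of nonzero $e\in H^1(L)$ that are unramified outside $p$ and satisfy $e^\tau=e$. For each $e\in E$, choose $g$ with $e(g)\ne0$, and choose $N$ such that $e$ factors through $\Gal(N/L)$. Let $\fq_e\nmid p$ be a prime of type $(N,g)$. Since $e(g^\tau g)=2e(g)\ne0$, the character $e$ does not vanish at $\fq_e$. We take the $\fq_e$ to be distinct. By Lemma \ref{primes}(i), there is one more inert prime $\fq_0\nmid p$ such that
$$\fq_0\prod_{e\in E}\fq_e=\delta\CO_F$$
for some $\delta$. Then (a) holds.

Let $a\in\Sel(\delta)$, and put $e=a+a^\tau$. This character is unramified outside $p\delta$, and $e^\tau=e$. Let $v\mid\delta$. By Lemma \ref{local}(iii), $a-nc_\delta$ vanishes at $v$ for some $n\in\Fp$. Since $\tau$ fixes $v$, the conjugate character also vanishes at $v$, and by \eqref{c} this conjugate is $a^\tau+nc_\delta$. Adding the two, we see that $e$ vanishes at $v$. Thus $e$ is unramified outside $p$ and vanishes at every prime dividing $\delta$. It cannot belong to $E$, so $e=0$. This proves (b).

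If $\dim\Sel(\delta)$ is odd, use Lemma \ref{primes}(ii), with $N=L$ and $z=1$, to find $q$ as in Lemma \ref{add}. Replacing $\delta$ by $\delta q$ raises the dimension by one. It preserves (a), and by \eqref{c} it preserves (b). \qed

\begin{rem}
In general no choice of $\delta$ makes the first descent sufficient. Suppose that $p=3$ and that a prime $\fp\mid3$ of $F$ splits in $L$. The $(-1)$-eigenspace of $\tau$ on $\Sel(\delta)$ is the Selmer group of an $F$-isogeny with kernel $\mu_3$. In Wiles' formula \cite[(8.7.9)]{NSW} for this group, the global factor is $1/3$, every local factor is at least $1$, and the factor at $\fp$ is $3^{[F_\fp:\BQ_3]/2}$. So $\dim\Sel(\delta)\ge\frac12[F_\fp:\BQ_3]-1$ for all $\delta$. This observation is not used below.
\end{rem}

\section{Reciprocity methods}

Fix $\delta$ as in Theorem \ref{first}, and put $A=\Sel(\delta)$. We now prove statement (2).

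\begin{thm}\label{second}
Infinitely many prime ideals of $\CO_F$ have a generator $q$ for which $J_{\delta q}(L)$ is finite.
\end{thm}

{\em Notation.} Cochains are continuous and take values in $\Fp$. For $1$-cochains $f$ and $f'$,
$$df(g,h)=f(g)+f(h)-f(gh),\qquad (f\cup f')(g,h)=f(g)f'(h),$$
and $d(f\cup f')=df\cup f'-f\cup df'$.

The choice of $\zeta$ identifies $H^2(K)$ with the $p$-torsion of the Brauer group of $K$. Class field theory gives isomorphisms $\inv_v:H^2(L_v)\to\Fp$ with the following properties (see \cite[(8.1.17)]{NSW} and \cite[Ch.~XIV]{Se}; the infinite places of $L$ are complex).
\begin{itemize}
\item[(C1)] A class in $H^2(L)$ whose local invariants all vanish is zero.
\item[(C2)] The local invariants of a class in $H^2(L)$ have sum zero.
\item[(C3)] If $\gamma\in H^1(L_v)$ is unramified and $\alpha\in L_v^\times$, then $\inv_v(\chi_\alpha\cup\gamma)=\ord_v(\alpha)\,\gamma(\Frob_v)$.
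\end{itemize}
Conventions differ by a sign common to all $v$, which we fix by (C3).

\subsection{The lifts of a Kummer class}
In this subsection $\delta$ may be arbitrary. Choose $T'$ with $\lambda T'=T$. As $\lambda^2$ divides $p$, the points $T$ and $T'$ form an $\Fp$-basis of $J_\delta[\lambda^2]$. Given $P\in J_\delta(K)$, choose $Q$ with $\lambda^2Q=P$, and write
\begin{equation}\label{lift}
gQ-Q=f(g)\,T+a(g)\,T'\qquad(g\in G_K).
\end{equation}
Applying $\lambda$ shows that $a=\kappa(P)$. We call any cochain $f$ obtained in this way a {\em lift of $a$ for $J_\delta/K$}. For fixed $T'$, the pairs $(f,a)$ form an $\Fp$-vector space.

\begin{lem}\label{lifts}
Every lift $f$ of $a$ satisfies $df=-c_\delta\cup a$. Any two lifts of $a$ differ by an element of $\kappa(J_\delta(K))$.
\end{lem}

\begin{proof}
The left side of \eqref{lift} is a cocycle, and $gT'=T'+c_\delta(g)T$. Hence $f(gh)=f(g)+f(h)+c_\delta(g)a(h)$, which is the first assertion. Changing $T'$ changes $f$ by a multiple of $a\in\kappa(J_\delta(K))$. For fixed $T'$, the difference of two lifts of $a$ is a lift of $0$. Finally, if $a=0$ in \eqref{lift}, then $\lambda Q\in J_\delta(K)$ and $f=\kappa(\lambda Q)$.
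\end{proof}

\subsection{The bilinear form $B$}
By Lemma \ref{local}(i) and (C1), for $a,b\in A$ there is a cochain $\gamma_{a,b}:G_L\to\Fp$ such that
\begin{equation}\label{gamma}
d\gamma_{a,b}=a\cup b.
\end{equation}
We choose these on pairs of basis vectors and extend bilinearly. Let $N\supset L$ be a finite Galois extension of $F$ such that all $a\in A$ and all $\gamma_{a,b}$ factor through $\Gal(N/L)$. Let $S$ be the set of places $v$ that divide $p\delta$ or ramify in $N/L$.

For each $v\in S$, choose lifts $f_{a,v}$ of $a|_{G_v}$ for $J_\delta/L_v$, depending linearly on $a\in A$. On $G_v$, the cochains $f_{a,v}\cup b$ and $c_\delta\cup\gamma_{a,b}$ both have coboundary $-c_\delta\cup a\cup b$. We may therefore define a bilinear form on $A$ by
\begin{equation}\label{B}
B(a,b)=\sum_{v\in S}\inv_v\big(f_{a,v}\cup b-c_\delta\cup\gamma_{a,b}\big).
\end{equation}
This form plays the role of the Cassels--Tate pairing, but we need no property of it other than bilinearity. All these choices are made before $q$ is chosen.

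\begin{prop}\label{key}
Let $q$ generate a prime of $F$ which is inert in $L$ and does not belong to $S$, and assume that $q\in L_v^{\times p}$ for all $v\in S$. Let $\phi\in G_L$ be any Frobenius element at $q$. If $P\in J_{\delta q}(L)$ and $a=\kappa(P)$ lies in $A$, then
$$B(a,b)=2\gamma_{a,b}(\phi)\qquad\text{for all }b\in A.$$
\end{prop}

We postpone the proof to \S3.4.

\subsection{The choice of $q$}

\begin{lem}\label{z}
There is a product $z$ of commutators in $G_L$ such that the bilinear form $B(a,b)-2\gamma_{a,b}(z^\tau z)$ on $A$ is nondegenerate.
\end{lem}

\begin{proof}
By \eqref{gamma}, $\gamma_{a,b}(gh)=\gamma_{a,b}(g)+\gamma_{a,b}(h)-a(g)b(h)$. In particular, $\gamma_{a,b}(kh)=\gamma_{a,b}(k)+\gamma_{a,b}(h)$ whenever $k$ is a product of commutators. Evaluating $\gamma_{a,b}$ on $gh=[g,h]\,hg$, we find
$$\gamma_{a,b}([g,h])=a(h)b(g)-a(g)b(h).$$
Since $a^\tau=-a$ and $b^\tau=-b$, the right side is unchanged when $g,h$ are replaced by $g^\tau,h^\tau$. Hence $\gamma_{a,b}(z^\tau z)=2\gamma_{a,b}(z)$ for every product of commutators $z$.

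Let $a_1,\dots,a_{2m}$ be a basis of $A$. These characters are linearly independent, so there are $g_1,\dots,g_{2m}\in G_L$ for which $(a_i(g_j))$ is the identity matrix. Take
$$z=\prod_{i=1}^m[g_{2i-1},g_{2i}]^{t_i},\qquad 0\le t_i<p.$$
The matrix of the form $-2\gamma_{a,b}(z^\tau z)$ is then block diagonal, with blocks
$$\begin{pmatrix}0&4t_i\\-4t_i&0\end{pmatrix}.$$
After we add the matrix of $B$, the determinant is a polynomial over $\Fp$ of degree at most $2$ in each $t_i$, in which $t_1^2\cdots t_m^2$ has coefficient $16^m\neq0$. Since $p>2$, this polynomial does not vanish on all of $\Fp^m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
Take $z$ from Lemma \ref{z}. By Lemma \ref{primes}(ii), infinitely many primes of type $(N,z)$ outside $S$ have a generator $q$ lying in $L_v^{\times p}$ for all $v\in S$. For such a $q$, there is a Frobenius element $\phi\in G_L$ at $q$ that agrees with $z^\tau z$ on $N$.

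Put $M=J_{\delta q}(L)$, and let $P\in M$. By Lemma \ref{add}, we have $a=\kappa(P-nT)\in A$ for some integer $n$. Proposition \ref{key} gives
$$B(a,b)-2\gamma_{a,b}(z^\tau z)=0\qquad\text{for all }b\in A,$$
so $a=0$. Thus $T$ generates $M/\lambda M$, and $|M/\lambda M|\le p$.

By the Mordell--Weil theorem, $M$ is a finitely generated $\BZ[\zeta]$-module. If its rank is $\rho$, then $|M/\lambda M|=p^\rho\,|M[\lambda]|=p^{\rho+1}$. Hence $\rho=0$, and $M$ is finite.
\end{proof}

\subsection{Proof of Proposition \ref{key}}
Let $f:G_L\to\Fp$ be a lift of $a$ for $J_{\delta q}/L$, and let $b\in A$. By Lemma \ref{lifts} and \eqref{gamma},
$$\omega=f\cup b-c_{\delta q}\cup\gamma_{a,b}$$
is a $2$-cocycle on $G_L$. We compute its local invariants, using the identity $c_{\delta q}=c_\delta+2\chi_q$ from \eqref{c}.

Suppose that $v\in S$. Then $\chi_q$ vanishes at $v$, so $c_{\delta q}=c_\delta$ on $G_v$. By Lemma \ref{local}(iv), $f|_{G_v}$ is a lift of $a|_{G_v}$ for $J_\delta/L_v$. Hence $f|_{G_v}-f_{a,v}\in\CL_v(\delta)$ by Lemma \ref{lifts}, and its cup product with $b$ is zero in $H^2(L_v)$ by Lemma \ref{local}(i). So $\inv_v(\omega)$ is the term of \eqref{B} indexed by $v$.

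Suppose that $v\notin S$ and $v\nmid q$. By Lemma \ref{local}(ii) and the choice of $S$, the restrictions to $G_v$ of $f$, $c_{\delta q}$, $b$ and $\gamma_{a,b}$ all factor through the unramified quotient $\widehat\BZ$ of $G_v$. As $H^2(\widehat\BZ,\Fp)=0$, we get $\inv_v(\omega)=0$.

Finally, let $v=q$. The invariant of a global class does not depend on the choice of decomposition group, so we may assume that $G_v$ has $\phi$ as a Frobenius element. By Lemma \ref{add}, the characters $a$, $b$ and $c_\delta$ vanish on $G_v$. Thus $\gamma_{a,b}|_{G_v}$ is a character by \eqref{gamma}, and it is unramified because $v\notin S$. On $G_v$ we have $\omega=-2\chi_q\cup\gamma_{a,b}$, so (C3) gives $\inv_v(\omega)=-2\gamma_{a,b}(\phi)$.

The sum of all the invariants is therefore $B(a,b)-2\gamma_{a,b}(\phi)$, and it is zero by (C2). \qed

\end{document}
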